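# Covariant valuations on pseudo-Euclidean spaces

Claude

*Autonomous unpublished manuscript*

**Abstract:** We classify the valuations on $\mathbb R^{p,q}$ ($p,q\ge 1$, $p+q\ge 3$) that are covariant under the motion group and take values in an arbitrary finite-dimensional rational representation. The continuous ones are combinations of the Euler characteristic, volume moments and pseudo-Riemannian surface moments. For the generalized ones, the dimension is the Euclidean dimension multiplied by the number of open orbits on the sphere, plus an explicit correction. This gives the analogues, in every indefinite signature, of Alesker's theorem on Minkowski tensors and of the Alesker–Bernig–Schuster theorem. The results also hold for subgroups such as $\mathrm U(a,b)$ and $\mathrm{Sp}(a,b)$.

AMS classification: 52B45, 46F10, 53C65.

Keywords: tensor valuations, indefinite orthogonal groups, homogeneous distributions.

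## I. Introduction.

Let $V$ be a real vector space of dimension $n\ge3$ with a nondegenerate indefinite quadratic form $Q$. Let $G$ be $\mathrm O(p,q)$, its identity component, or one of the subgroups described in section II, and let $U$ be a finite-dimensional representation of $\bar G=G\ltimes V$. We determine the $U$-valued valuations $\Phi$ on convex bodies such that $\Phi(gK)=g\Phi(K)$ for all $g\in\bar G$. The generalized ones are constructed in section IV and counted in section V. The continuous ones are determined in section VI.

For a definite form this is a classical problem. Hadwiger solved it for scalars. Alesker [Al.1] solved it for isometry covariant symmetric tensors, and the dimensions were computed in [Hu.-Sc.-Sc.]. Alesker, Bernig and Schuster [Al.-Be.-Sc.] solved it for translation invariant valuations with values in any representation of $\mathrm{SO}(n)$. For an indefinite form, the scalar translation invariant valuations were classified by Alesker and Faifman [Al.-Fa.] in Lorentz signature (the generalized ones in the even case), and by Bernig and Faifman [Be.-Fa.2] in general. To our knowledge the problem was open for nontrivial $U$. It has solutions with no Euclidean counterpart, for instance nonzero translation invariant vector-valued generalized valuations.

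The proofs rest on a description, in section III, of the equivariant homogeneous distributions away from the origin. Distributions of this kind were studied by Rallis and Schiffmann [Ra.-Sc.] and by Kolk and Varadarajan [Ko.-Va.]. We use induction on the transversal order, and the failure of a Laurent coefficient to be homogeneous. Both arguments appear in Ricci and Stein [Ri.-St.] and, for vector-valued distributions, in Blind [Bl.]. What we need in addition is a direct sum decomposition compatible with all polynomial differential operators. It reduces the equations defining a valuation to the Euclidean ones, which then do not have to be solved.

Let us also mention that currents are used for the scalar problem in [Be.-Fa.2], and boundary values of powers of $Q$ in [Be.-Fa.-So.]. Our discontinuity test uses bodies that develop an edge with isotropic normals, as does the double cone of [Al.-Fa.].

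## II. Review of groups and valuations.

### A. The groups.

We take $V=\mathbb R^{p,q}$ with $p\ge q\ge1$. We also write $Q$ for the dual form on $V^*$, and we put $X=V^*\setminus\{0\}$. The group $G$ is one of the following:

1) $\mathrm O(p,q)$ or its identity component $\mathrm{SO}^+(p,q)$.

2) For $n\ge5$, the identity component of a real algebraic subgroup of $\mathrm O(p,q)$, stable under transposition and transitive on each connected component of the subsets $Q=1$, $Q=-1$, $Q=0$ of $X$. By Witt's theorem, $\mathrm U(a,b)$ with $a+b\ge3$ and $\mathrm{Sp}(a,b)$ are examples.

The open orbits of $G\times\mathbb R_{>0}$ in $X$ are $\Omega_0=\{Q>0\}$ and $\Omega_1,\dots,\Omega_{N-1}\subset\{Q<0\}$. Here $N=3$ if $G$ is connected and $q=1$, and $N=2$ otherwise. For $i\geq 1$ the boundary $C_i$ of $\Omega_i$ in $X$ is a single $G$-orbit, Zariski dense in the complex cone $Q=0$. The sets $\Omega_i\cup C_i$, $i\ge1$, are closed in $X$ and disjoint.

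The Zariski closure $G_{\mathbb C}$ of $G$ is reductive. The form $Q$ is positive definite on $V_c=\mathbb R^p\oplus i\mathbb R^q$, and $G_c=G_{\mathbb C}\cap \mathrm O(V_c)$ is a compact form of $G_{\mathbb C}$. The $G_c$-orbit of the first basis vector is open in the unit sphere of $V_c$, so $G_c$ is transitive on that sphere. In case 1), $G_c$ is $\mathrm O(n)$ or $\mathrm{SO}(n)$.

A *representation* of $G$ or $\bar G$ will always mean the restriction of a finite-dimensional rational representation of $G_{\mathbb C}$ or $G_{\mathbb C}\ltimes V_{\mathbb C}$. It is therefore also a representation of $G_c$ or of $\bar G_c=G_c\ltimes V_c$. A vector in a module is *finite* if it lies in a submodule that is a representation in this sense.

**Lemma II.1.** *Let $W$ be a representation of $G$. Let $Z$ be a $G$-orbit in $X$ on which $Q\in\{0,1,-1\}$, or else the unit sphere of $V_c^*$ with its $G_c$-action. Every equivariant map $Z\to W$ is the restriction of a $G_{\mathbb C}$-equivariant polynomial map.*

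Fix $\xi_0\in Z$. Let $H$ be its stabilizer in $G_{\mathbb C}$, and let $Y$ be the complex quadric $Q=Q(\xi_0)$, which is irreducible and normal. The orbit $O=G_{\mathbb C}\xi_0$ is open in $Y$. It suffices to prove that the real stabilizer of $\xi_0$ is Zariski dense in $H$, and that $Y\setminus O$ has codimension at least 2. Indeed, the value of the map at $\xi_0$ is then $H$-fixed and defines a regular map on $O$. This extends to $Y$ by normality, and lifts to an equivariant polynomial by complete reducibility.

In case 1), $O=Y\setminus\{0\}$. The group $H$ is connected for $\mathrm{SO}^+(p,q)$. For $\mathrm O(p,q)$ it has two components, and the second contains a real reflection. Both assertions follow.

In case 2), the ring $\mathbb C[Y]$ is factorial with constant units, because $n\ge5$. A divisor contained in $Y\setminus O$ would thus be defined by a semi-invariant, which lifts to a semi-invariant polynomial $F$. On $G_c$ the character of $F$ factors through a sphere on which $F\neq0$. That sphere is simply connected, so the character is trivial. Hence $F$ is a polynomial in $Q$ and is constant on $Y$, a contradiction. The codimension is therefore at least 2. As $Y\setminus\{0\}$ is smooth and simply connected, so is $O$. Thus $H$ is connected, which gives the density.

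### B. Valuations.

Let $\mathrm{Val}$ be the space of continuous translation invariant complex valuations on convex bodies. Let $\chi$ be the Euler characteristic and $h_K$ the support function of $K$. We fix an auxiliary Euclidean structure, with unit sphere $S\subset V^*$. A *smooth body* is a convex body with smooth boundary of positive curvature. We use the following facts (see also [Sch.]).

(a) $\mathrm{Val}=\bigoplus_{k=0}^n\mathrm{Val}_k$, where $k$ is the degree of homogeneity, with $\mathrm{Val}_0=\mathbb C\chi$ and $\mathrm{Val}_n=\mathbb C\,\mathrm{vol}$. For $\phi\in \mathrm{Val}$, $\phi(K+tL)$ is a polynomial of degree at most $n$ in $t\ge0$ [Mc.1].

(b) The elements of $\mathrm{Val}_{n-1}$ are the integrals, against the surface area measure, of continuous 1-homogeneous functions on $X$. The function is unique modulo linear functions [Mc.2].

(c) For $\phi\in\mathrm{Val}_1$ there is a unique distribution $u$ on $S$ with $\phi(L)=\langle u,h_L\rangle$ for all smooth bodies $L$ [Go.-We.].

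On $V\times X$, with coordinates $(x,\xi)$, put
$$\alpha=\sum\xi_a\,dx_a,\qquad E=\sum\xi_a\,\partial/\partial\xi_a,\qquad dx=dx_1\wedge\dots\wedge dx_n .$$
We pull forms on the cosphere bundle $V\times X/\mathbb R_{>0}$ back to $V\times X$. Let $\pi_*$ be integration over the sphere, with the sign that makes it commute with $d$.

(d) The generalized valuations of [Al.2] correspond bijectively to the pairs $(c,T)$, where $c$ is a distribution on $V$ and $T$ is an $n$-form on $V\times X$ with distribution coefficients, such that
$$dT=0,\qquad i_ET=0,\qquad \alpha\wedge T=0, \tag{1}$$
and $\pi_*T=dc$. An element $g\in\bar G$ acts by transport, with an extra factor $\det g$ on $T$. The smooth valuation $K\mapsto\int_{N(K)}\omega+\int_K\gamma$, where $N(K)$ is the conormal cycle, corresponds to $(\pi_*\omega,\ D\omega+\pi^*\gamma)$. Every smooth pair arises in this way, and $\chi$ corresponds to $(1,0)$. See [Al.-Be., §8] and [Be.-Fa.1, §2]; we omit the antipodal map used there, which commutes with $\bar G$.

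Here $D$ is Rumin's differential operator [Ru.]: $D\omega=d(\omega+\omega')$, where $\omega'$ is the unique multiple of the contact form for which $\alpha\wedge D\omega=0$. It commutes with $\bar G$, vanishes on closed forms, and satisfies $\pi_*D=d\pi_*$.

(e) The smooth valuations are dense in $\mathrm{Val}$, and their embedding among the generalized valuations extends continuously, injectively and equivariantly to $\mathrm{Val}$ ([Al.3, Prop. 8.1.2], [Be.-Fa.1, §§1–2]). A translation invariant generalized valuation of degree $k\geq1$ has $c=0$. Its form $T$ has bidegree $(k,n-k)$ in $(dx,d\xi)$, with coefficients independent of $x$.

### C. Covariance.

A covariant $U$-valued valuation is a $\bar G$-invariant element of $M\otimes U$, where $M$ is the space of continuous, or of generalized, valuations. Its components are finite vectors of $M$. We put
$$[M]=\dim (M\otimes U)^{\bar G}.$$

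Let $H^1(V,\cdot)$ denote cohomology of the abelian Lie algebra $V$. Taking $G$-invariants is exact on modules consisting of finite vectors. So an exact sequence $0\to M'\to M\to M''\to0$ of such $\bar G$-modules gives an exact sequence
$$0\to(M'\otimes U)^{\bar G}\to(M\otimes U)^{\bar G}\to(M''\otimes U)^{\bar G}\to H^1(V,M'\otimes U)^G\to H^1(V,M\otimes U)^G. \tag{2}$$

For the module $\mathbb C[x]$ of polynomials on $V$ we have
$$(\mathbb C[x]\otimes U)^{\bar G}\simeq U^G,\qquad H^1(V,\mathbb C[x]\otimes U)=0. \tag{3}$$
To see this, write $x\cdot u$ for the action of the translation by $x$, which is polynomial in $x$. The substitution $f(x)\mapsto(-x)\cdot f(x)$ reduces us to the case where translations act trivially on $U$. Then (3) is the polynomial Poincaré lemma.

## III. Characterization of the finite distributions.

Let $\mathcal F$ be the span of the $G$-finite distributions on $X$ that are homogeneous of integer degree. Put
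$$\mathcal O=\mathbb C[\xi],\qquad \mathcal O_0=\mathcal O[Q^{-1}],\qquad \mathcal O_{1/2}=Q^{1/2}\mathcal O_0,\qquad \mathcal H=(\mathcal O_0\oplus\mathcal O\log Q)/\mathcal O .$$
Since $dQ\ne0$ on $X$, distributions of one variable can be composed with $Q$. We use the distributions $t_\pm^s$ and $(t\pm i0)^s$ of [Ge.-Sh.], and recall that the poles of $t_\pm^s$ are simple and lie at the negative integers. For $P\in\mathcal O$ we define three kinds of maps into $\mathcal F$.

- On $\mathcal O_0$: $b(PQ^{-a})=P\,(Q+i0)^{-a}$.

- On $\mathcal O_{1/2}$: $e_0(PQ^s)=PQ_+^s$, and for $i\ge1$, $e_i(PQ^s)$ is the part of $e^{\sqrt{-1}\pi s}PQ_-^s$ supported in $\Omega_i\cup C_i$.

- On $\mathcal H$, for $i\ge1$: $j_i$ is the jump between the boundary values $Q+i0$ and $Q-i0$ on $\Omega_i\cup C_i$, divided by $2\pi\sqrt{-1}$. Explicitly, for $a\ge1$,
$$j_i(P\log Q)=P\,1_{\Omega_i},\qquad j_i(PQ^{-a})=\frac{(-1)^a}{(a-1)!}\,P\,\delta_i^{(a-1)}(Q),$$
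where the index $i$ denotes the part supported in $C_i$.

These maps are injective. They commute with $G$, with multiplication by $\xi_a$, and with $\partial/\partial\xi_a$.

**Lemma III.1.** *Let $W$ be a representation of $G$. Every equivariant $W$-valued distribution supported in $C_i$ belongs to $j_i(\mathcal O_0)\otimes W$.*

Let $u$ be such a distribution. For some $M$ we have $Q^{M+1}u=0$ near one point of $C_i$, and hence everywhere by transitivity. Then $Q^Mu=\varphi\,\delta_i(Q)$, where $\varphi$ is an equivariant distribution on $C_i$. By transitivity $\varphi$ is smooth, and by Lemma II.1 it is the restriction of an equivariant polynomial $P$. After subtracting a suitable multiple of $P\delta_i^{(M)}(Q)$, we obtain an equivariant distribution killed by $Q^M$. The lemma follows by induction on $M$.

**Theorem III.2.** *We have*
$$\mathcal F=b(\mathcal O_0)\oplus\bigoplus_{i=0}^{N-1}e_i(\mathcal O_{1/2})\oplus\bigoplus_{i=1}^{N-1}j_i(\mathcal H).$$
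*The corresponding space for $G_c$ on $V_c^*\setminus\{0\}$ is $\mathcal O_0\oplus\mathcal O_{1/2}$.*

Since $Q$ is not a square, $\mathcal O_0$ and $\mathcal O_{1/2}$ are independent as spaces of functions on any open set. Restricting first to $\Omega_0$ and then to each $\Omega_i$ shows that the sum is direct.

Let $u$ be an equivariant $W$-valued distribution, homogeneous of degree $m\in\mathbb Z$. It is smooth on $\Omega_i$. By Lemma II.1 it agrees on $\Omega_i\cap\{|Q|=1\}$ with an equivariant polynomial $\sum P_l$, where $P_l$ is homogeneous of degree $l$. Hence on $\Omega_i$
$$u=\sum_lP_l\,|Q|^{(m-l)/2}=f_i+g_i,\qquad f_i\in\mathcal O_0\otimes W,\quad g_i\in\mathcal O_{1/2}\otimes W, \tag{4}$$
with $f_i$ and $g_i$ equivariant and of degree $m$. The same argument proves the Euclidean assertion.

After subtracting $b(f_0)+\sum e_i(g_i)$, we may assume that $u$ is supported in one set $\Omega_i\cup C_i$, $i\ge1$. On $\Omega_i$ it is then equal to an equivariant $f=PQ^{-a}\in\mathcal O_0\otimes W$ of degree $m$. We claim that $f$ is a polynomial.

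The meromorphic family $F(s)=1_{\Omega_i}|Q|^sf$ has a Laurent expansion
$$F(s)=s^{-1}j_i(f)+F_0+\cdots,$$
because the residue of $t_-^{s-a}$ at $s=0$ is $\delta^{(a-1)}/(a-1)!$. From $(E-m-2s)F(s)=0$ we get $(E-m)F_0=2j_i(f)$. The distribution $w=F_0-u$ is equivariant and supported in $C_i$, and
$$(E-m)w=2j_i(f),\qquad (E-m)^2w=0 .$$
By Lemma III.1, $w$ lies in $j_i(\mathcal O_0)\otimes W$, on which $E$ is diagonalizable. Therefore $j_i(f)=0$, which proves the claim.

It remains to apply Lemma III.1 to $u-j_i(f\log Q)$.

## IV. Construction of finite generalized valuations.

For each of the spaces $\mathcal A=\mathcal O,\mathcal O_0,\mathcal O_{1/2},\mathcal H,\mathcal F$, let $\mathcal L(\mathcal A)$ be the $\bar G$-module of $n$-forms with coefficients in $\mathbb C[x]\otimes\mathcal A$ that satisfy (1).

We give weight 1 to $\xi_a$ and $d\xi_a$, and weight 0 to $x_a$ and $dx_a$. By Cartan's formula a solution of (1) has weight 0: the coefficient of $dx_I\wedge d\xi_J$ has degree $-|J|$ in $\xi$. In particular $\mathcal L(\mathcal O)=\mathbb C[x]\,dx$.

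The equations (1) have polynomial coefficients, so Theorem III.2 gives
$$\mathcal L(\mathcal F)\simeq\mathcal L(\mathcal O_0)\oplus\mathcal L(\mathcal O_{1/2})^{N}\oplus\mathcal L(\mathcal H)^{N-1}. \tag{5}$$
The corresponding Euclidean module is $\mathcal L(\mathcal O_0)\oplus\mathcal L(\mathcal O_{1/2})$. Thus the maps $b,e_i,j_i$ carry the forms of finite Euclidean valuations to solutions of (1) on $V\times X$.

### A. The flux valuations.

We now find the remaining solutions. For a polynomial vector field $F$ on $V$, put
$$h=\tfrac12\langle F(x),\xi\rangle\log Q,\qquad \omega_F=\sum_a\frac{\partial h}{\partial\xi_a}\; i_{\partial/\partial x_a}dx .$$

**Proposition IV.1.** *The class of $d\omega_F$ belongs to $\mathcal L(\mathcal H)$, and these classes give a decomposition of $\bar G$-modules*
$$\mathcal L(\mathcal H)\simeq\big(\mathcal L(\mathcal O_0)/\mathbb C[x]\,dx\big)\oplus\big(\mathbb C[x]\otimes V\big).$$

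An element $T$ of $\mathcal L(\mathcal H)$ has a representative
$$\tilde T=T_0+f(x)\log Q\,dx,$$
where $T_0$ has weight 0 and coefficients in $\mathbb C[x]\otimes\mathcal O_0$. This representative is unique modulo $\mathbb C[x]\,dx$. The forms $d\tilde T$, $i_E\tilde T$ and $\alpha\wedge\tilde T$ are polynomial, of weights $0$, $0$ and $1$. Every $(n+1)$-form contains some $d\xi_a$. It follows that
$$d\tilde T=0,\qquad i_E\tilde T=\eta,\qquad \alpha\wedge\tilde T=\sum w_a(x)\,d\xi_a\wedge dx,$$
where $\eta$ is a polynomial $(n-1)$-form on $V$. The map $T\mapsto\eta$ is well defined and equivariant.

We have $i_E(\alpha\wedge\tilde T)=-\alpha\wedge\eta$, and Cartan's formula gives $2f\,dx=d\eta$. So $\eta=0$ forces $w_a=0$ and $f=0$, that is, $\tilde T\in\mathcal L(\mathcal O_0)$. The kernel of $T\mapsto\eta$ is therefore $\mathcal L(\mathcal O_0)/\mathbb C[x]\,dx$.

Finally $E(\partial h/\partial\xi_a)=F_a$. Together with the symmetry of the Hessian of $h$ in $\xi$, this gives
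$$i_E\,d\omega_F=i_F\,dx,\qquad \alpha\wedge d\omega_F=-\sum F_a\,d\xi_a\wedge dx .$$
Both forms are polynomial. Hence $F\mapsto d\omega_F$ takes values in $\mathcal L(\mathcal H)$, and it is an equivariant section of $T\mapsto\eta$.

Geometrically, $2j_i(d\omega_F)$ represents the flux of $F$ through the part of $\partial K$ whose conormal lies in $\Omega_i$.

### B. From forms to valuations.

Let $\mathcal V$ be the module of $\bar G$-finite generalized valuations. Infinitesimal translations act nilpotently on each element of $\mathcal V$, so its form $T$ is polynomial in $x$ and lies in $\mathcal L(\mathcal F)$. Conversely, if $T\in\mathcal L(\mathcal F)$, then $\pi_*T$ is a closed polynomial 1-form, hence equal to $dc$ for some polynomial $c$. By (d) we obtain an exact sequence
$$0\to\mathbb C\chi\to\mathcal V\to\mathcal L(\mathcal F)\to0. \tag{6}$$

**Proposition IV.2.** *The connecting map $(\mathcal L(\mathcal F)\otimes U)^{\bar G}\to H^1(V,U)^G$ of (6) is onto. Consequently*
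$$[\mathcal V]=[\mathcal L(\mathcal F)]+\dim U^{\bar G}-\dim H^1(V,U)^G .$$
*The same holds for $\bar G_c$ acting on $V_c$.*

For a complex symmetric matrix $A$ with positive definite real part,
$$\int_S({}^t\xi A\xi)^{-n/2}\,dS=|S|\,(\det A)^{-1/2}.$$
This is classical for real $A$ and follows in general by analytic continuation. Take $A=\varepsilon I-\sqrt{-1}\,Q$ and let $\varepsilon\to0^+$. Since $0$ is a regular value of $Q|_S$, we find that the integral of $(Q+i0)^{-n/2}$ over $S$ is not zero.

Let $\sigma$ be the multiple of $(Q+i0)^{-n/2}\,i_E(d\xi_1\wedge\dots\wedge d\xi_n)$ with $\pi_*\sigma=1$. It is a closed form on the cosphere bundle, invariant under $\bar G$ for the action twisted by $\det$. The map
$$\mathbb C[x]\to\mathcal V,\qquad f\mapsto\big(f,\,D(f\sigma)\big),$$
is equivariant and sends $1$ to $\chi$. So the map $H^1(V,U)\to H^1(V,\mathcal V\otimes U)$ factors through $H^1(V,\mathbb C[x]\otimes U)$, which vanishes by (3). The assertion now follows from (2). In the Euclidean case we take for $\sigma$ the normalized volume form of the sphere.

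## V. The space of covariant generalized valuations.

Let $v(U)$ be the dimension of the space of $\bar G$-covariant $U$-valued generalized valuations on $V$. Let $v_c(U)$ be the corresponding dimension for $\bar G_c$ on $V_c$. Since $\bar G_c$ is transitive on the cosphere bundle, the latter valuations are smooth and $v_c(U)$ is finite.

**Theorem V.1.** *For every representation $U$ of $\bar G$,*
$$v(U)=N\,v_c(U)+(N-1)\,\epsilon(U),$$
*where*
$$\epsilon(U)=\dim H^1(V,U)^G-\dim U^{\bar G}+\dim(V\otimes U)^G-\dim U^G .$$

Put
$$m=[\mathcal L(\mathcal O_0)]+[\mathcal L(\mathcal O_{1/2})],\qquad \kappa=\dim H^1(V,U)^G-\dim U^{\bar G}.$$
These numbers depend only on the complexified group, so they are the same for $\bar G$ and $\bar G_c$. By Proposition IV.2, $v_c(U)=m-\kappa$.

Proposition IV.1, together with (2) and (3), gives
$$[\mathcal L(\mathcal H)]=[\mathcal L(\mathcal O_0)]-\dim U^G+\dim(V\otimes U)^G .$$
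By (5) and Proposition IV.2,
$$v(U)=Nm+(N-1)\big(\dim(V\otimes U)^G-\dim U^G\big)-\kappa .$$
Substituting $m=v_c(U)+\kappa$ proves the theorem.

Suppose now that translations act trivially on $U$. We write $v_k(U)$ and $v_{c,k}(U)$ for the dimensions in degree $k$.

**Theorem V.2.** *For $1\le k\le n-1$,*
$$v_k(U)=N\,v_{c,k}(U)+(N-1)(\delta_{k,1}+\delta_{k,n-1})\dim(V\otimes U)^G .$$
*In particular, let $G=\mathrm{SO}^+(p,q)$ and let $U$ be irreducible with highest weight $\lambda$. Then:*

- *$v_k(U)=N$ if $\lambda_j=0$ for $j>\min(k,n-k)$, $|\lambda_j|\ne1$ for all $j$, and $|\lambda_2|\le2$;*
- *$v_k(U)=N-1$ if $U=V_{\mathbb C}$ and $k\in\{1,n-1\}$;*
- *$v_k(U)=0$ in all other cases.*

The sequences in the preceding proof split according to bidegree. The constant vector fields contribute in degree $n-1$, the form $dx$ in degree $n$, and $\chi$ in degree $0$. The connecting map is, up to sign, $T\mapsto\pi_*T\in(V^*\otimes U)^G$, and it involves only degree $1$. This gives the formula.

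By [Al.-Be.-Sc., Theorem 1], $v_{c,k}(U)$ equals $1$ under the three conditions on $\lambda$ and $0$ otherwise. This gives the list.

For trivial $U$ we recover the dimensions found in [Be.-Fa.2] for $n\geq3$. For $U=V_{\mathbb C}$ and $k=n-1$, the new valuations are the fluxes of constant vector fields.

Next let $U_r=\bigoplus_{s\le r}\mathrm{Sym}^sV_{\mathbb C}$. A translation $t$ acts by multiplication by $\exp t$, truncated above degree $r$. Taking the component of rank $r$ identifies covariant $U_r$-valued valuations with isometry covariant tensor valuations of rank $r$. For $\mathrm O(n)$, the continuous ones are spanned by the products of Minkowski tensors with powers of the metric tensor [Al.1], and so they are smooth. Their dimension $d_r$ is computed in [Hu.-Sc.-Sc.].

**Theorem V.3.** *For $G=\mathrm O(p,q)$, the isometry covariant generalized tensor valuations of rank $r$ form a space of dimension $2d_r$ if $r$ is odd, and $2d_r-2$ if $r$ is even.*

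The Koszul complex of $\mathrm{Sym}\,V$ is exact in degree 1, so
$$H^1(V,U_r)\simeq(V^*\otimes\mathrm{Sym}^rV_{\mathbb C})/\mathrm{Sym}^{r-1}V_{\mathbb C}.$$
Numerator and denominator each have a line of invariants if $r$ is odd, and no invariants if $r$ is even. Thus $H^1(V,U_r)^G=0$.

Moreover $\dim U_r^{\bar G}$ is $1$ for even $r$ and $0$ for odd $r$, and
$$\dim(V\otimes U_r)^G=\lceil r/2\rceil,\qquad \dim U_r^G=\lfloor r/2\rfloor+1 .$$
Hence $\epsilon(U_r)$ is $0$ for odd $r$ and $-2$ for even $r$. We conclude by Theorem V.1 with $N=2$.

## VI. The continuous covariant valuations.

### A. A test for continuity.

**Lemma VI.1.** *Let $u$ be a distribution on $S$ such that $L\mapsto\langle u,h_L\rangle$ extends continuously from smooth bodies to all convex bodies. Suppose that near $C_i\cap S$ it is a finite sum $\sum_l p_l\,d_l(Q)$, where $p_l$ is smooth and $d_l$ is a distribution on $\mathbb R$, homogeneous of degree $-a_l$. Suppose also that $a=\max a_l\ge2$, and that the $d_l$ with $a_l=a$ are linearly independent. Then the corresponding $p_l$ vanish on $C_i\cap S$.*

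Let $\rho\ge0$ be a smooth function on $S$ supported near $C_i\cap S$, and let $\varphi\in C_c^\infty(\mathbb R)$ be real. Choose a smooth $\psi_1$ such that $\psi_1''$ has compact support and $\psi_1''\ge|\varphi''|$. Put $\psi_2=\psi_1+\varphi$. Both functions are convex with bounded derivative.

For $\nu=1,2$, the spherical Hessian of $\rho\,\varepsilon\,\psi_\nu(Q/\varepsilon)$ is
$$\varepsilon^{-1}\rho\,\psi_\nu''(Q/\varepsilon)\,dQ\otimes dQ+O(1),$$
which is bounded below uniformly for $0<\varepsilon\le1$. So for a large constant $B$, the functions $B+\rho\,\varepsilon\,\psi_\nu(Q/\varepsilon)$ are support functions of smooth bodies. They have the same uniform limit as $\varepsilon\to0$. By continuity,
$$\langle u,\rho\,\varepsilon\,\varphi(Q/\varepsilon)\rangle\to0 .$$

Taking $Q$ as a coordinate near $C_i\cap S$, we see that this expression equals
$$\varepsilon^{2-a}\Big(\sum_{a_l=a}\langle d_l,\varphi\rangle\int_{C_i\cap S}\rho\,p_l\,d\mu+o(1)\Big),$$
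where $\mu$ is a smooth positive measure. Since $a\ge2$, the sum vanishes for all $\varphi$ and $\rho$. This proves the lemma.

We shall apply the lemma to elements of $\mathcal F\otimes W$ of negative degree. Each nonzero component of such an element, in the decomposition of Theorem III.2, is the image of some $PQ^{-a}$ with $a>0$ and $Q\nmid P$. We call $a$ its *order*. Near $C_i$ only the components $b,j_i,e_0,e_i$ are present. Up to constants they are the products of $P$ with
$$(Q+i0)^{-a},\qquad \delta^{(a-1)}(Q),\qquad Q_+^{-a},\qquad Q_-^{-a}.$$
The order is an integer for the first two and a half-integer for the last two, so the independence hypothesis holds. Also, $P$ does not vanish identically on any $C_i$.

### B. The classification.

**Proposition VI.2.** *For $1\le k\le n-2$, the space $\mathrm{Val}_k$ contains no nonzero $G$-finite vector.*

Suppose that $\phi$ is one. Its form $T\in\mathcal L(\mathcal F)$ is nonzero, of bidegree $(k,j)$ with $j=n-k\ge2$. The form $\eta$ of Proposition IV.1 comes only from bidegree $(n-1,1)$, so it vanishes here. Hence every nonzero component of $T$ is the image of a solution $PQ^{-a}$ of (1) with coefficients in $\mathcal O_0$ or $\mathcal O_{1/2}$. Here $P$ is a polynomial form, and $2a=\deg P+j$, where $\deg P$ is the degree of its coefficients.

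We first show that $\deg P\ge2$, so that $a\ge2$. The equations (1) give $\alpha\wedge P=0$ and $d\alpha\wedge P=0$. Since $k<n$, exactness of the Koszul complex gives $P=\alpha\wedge P_1$ with $P_1$ polynomial, so $\deg P\geq1$. If $\deg P=1$, then $P_1$ has constant coefficients. The constant form $d\alpha\wedge P_1$ has degree $k<n$ in $dx$, and its product with every $dx_a$ vanishes, so it is zero. But multiplication by the symplectic form $d\alpha$ is injective on $(n-1)$-forms on $V\times V^*$. Thus $P_1=0$, a contradiction.

On $V\times S$ write $T=\alpha\wedge\tau$, where $\tau=i_RT$ and $R=\sum\xi_a\,\partial/\partial x_a$. For a smooth body $K$, let $u_K$ be the pull-back of $\tau$ by $\xi\mapsto(\nabla h_K(\xi),\xi)$. It is a well-defined distribution on $S$, because the coefficients of $\tau$ depend only on $\xi$. With a suitable orientation of $S$, for all smooth bodies $L$,
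$$\frac{d}{dt}\Big|_{t=0}\phi(K+tL)=\langle u_K,h_L\rangle. \tag{7}$$
For a smooth valuation of degree $k$ this follows from Stokes' formula. Indeed, such a valuation is $\int_{N(K)}\omega$ with $d\omega=T$, and $\alpha$ takes the value $h_L$ on the variation field of $N(K+tL)$. The general case follows by (e), because by (a) the left side of (7) is a fixed linear combination of $\phi(K),\phi(K+L),\dots,\phi(K+nL)$. For the same reason the left side is continuous in $L$, so Lemma VI.1 applies to $u_K$.

Choose a component $PQ^{-a}$ of maximal order, a cone $C_i$ near which it is present, and $\xi_0\in C_i\cap S$ with $P(\xi_0)\ne0$. Since $i_EP=0$ and $\alpha\wedge P=0$, the restriction of $i_RP$ to the contact hyperplane of $V\times S$ at $\xi_0$ is nonzero. Since $d\alpha\wedge P=0$, it is a primitive form of middle degree.

The primitive forms of middle degree are an irreducible module for the symplectic group, and those that vanish on all Lagrangian subspaces are a proper submodule. So our form does not vanish on all Lagrangians. By analyticity, it is nonzero on the graph of some positive definite symmetric map. Such a graph is tangent at $\xi_0$ to $N(K)$ for some ellipsoid $K$. For this $K$, the coefficient of the chosen component in $u_K$ is nonzero at $\xi_0$. This contradicts Lemma VI.1.

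**Proposition VI.3.** *There is no $G$-finite continuous valuation $\phi$ such that $\phi(K+t)=\phi(K)+\ell(t)$ with $\ell$ a nonzero linear form.*

Let $s(K)$ be the Euclidean Steiner point. Then $\phi-\ell\circ s\in\mathrm{Val}$. By (a), the 1-homogeneous part $\phi_1$ of $\phi$ is a linear combination of dilates of $\phi$, so it is $G$-finite.

By (c) and the definition of $s$, we have $\phi_1(L)=\langle u,h_L\rangle$ for a unique distribution $u$. It is nonzero because $\ell\neq0$. As a functional on 1-homogeneous functions, $u$ is a distribution on $X$ of degree $-n-1$, and it is $G$-finite by uniqueness. Its nonzero components have order at least $(n+1)/2\ge2$. This contradicts Lemma VI.1.

Let $\Theta(K,\cdot)$ be the support measure of order $n-1$ on $V\times S$. If $K$ has interior points, it is the image of the boundary measure under $x\mapsto(x,\nu(x))$, where $\nu(x)$ is the outer normal. It is a weakly continuous valuation in $K$ [Sch., §4.2]. For $f\in\mathbb C[x]$ and $0\le i\le N-1$, put
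$$M_f(K)=\int_Kf\,dx,\qquad A_{i,f}(K)=\int f(x)\,1_{\Omega_i}(\nu)\,|Q(\nu)|^{1/2}\,d\Theta(K;x,\nu).$$
These are continuous valuations, and they depend equivariantly on $f$. The measure $|Q(\nu)|^{1/2}d\Theta$ is the area induced by $Q$ on $\partial K$.

**Theorem VI.4.** *The continuous $\bar G$-covariant valuations with values in a representation $U$ are exactly the maps*
$$\Phi(K)=u+\int_K x\cdot u'\,dx+\sum_{i=0}^{N-1}\int (x\cdot u_i)\,1_{\Omega_i}(\nu)\,|Q(\nu)|^{1/2}\,d\Theta(K;x,\nu),$$
*with $u\in U^{\bar G}$ and $u',u_0,\dots,u_{N-1}\in U^G$. These vectors are unique, so the dimension is $\dim U^{\bar G}+(N+1)\dim U^G$.*

Let $\mathcal C$ be the module of $\bar G$-finite continuous valuations. Let $\mathcal S\subset\mathcal C$ be the span of $\chi$, the $M_f$ and the $A_{i,f}$. The natural map $\mathbb C\oplus\mathbb C[x]^{N+1}\to\mathcal S$ is an isomorphism. Indeed, a nonzero kernel would contain a nonzero translation invariant element, whereas $\chi$, $\mathrm{vol}$ and the $A_{i,1}$ are independent by (a) and (b). In view of (3), it suffices to prove that $\mathcal C=\mathcal S$.

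First let $\phi\in\mathcal C$ be translation invariant. By (a) and Proposition VI.2 we may assume that it has degree $n-1$. In case 2) of section II.A, Theorem III.2 shows that $\mathcal F$ is the same for $G$ as for $\mathrm{SO}^+(p,q)$, so $\phi$ is $\mathrm{SO}^+(p,q)$-finite. We may therefore assume that we are in case 1).

The function $f$ that represents $\phi$ in (b) is $G$-finite modulo linear functions. It is then $G$-finite, by complete reducibility. By (4), its restriction to $\Omega_i$ is a sum of an element of $\mathcal O_0$ and an element of $\mathcal O_{1/2}$, both of degree 1. Since $f$ is bounded on $S$, neither term has a pole along the cone. Thus $f=\ell_i+c_i|Q|^{1/2}$ on $\Omega_i$, with $\ell_i$ linear. Continuity on $C_i$ gives $\ell_i=\ell_0$, and so $\phi=\sum c_iA_{i,1}\in\mathcal S$.

Now suppose that $\mathcal C\ne\mathcal S$. Infinitesimal translations $\partial_t$ act locally nilpotently on $\mathcal C/\mathcal S$. So there is $\phi\in\mathcal C\setminus\mathcal S$ with $\partial_t\phi\in\mathcal S$ for all $t\in V$. The map $t\mapsto\partial_t\phi$ is a cocycle with values in $\mathcal S$. As $H^1(V,\mathbb C[x])=0$, we may subtract an element of $\mathcal S$ from $\phi$ so that $\partial_t\phi=\ell(t)\chi$ for a linear form $\ell$. Proposition VI.3 gives $\ell=0$. Then $\phi$ is translation invariant and lies in $\mathcal S$, a contradiction.

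Taking $U=U_r$ and viewing the dual form $Q$ as an element of $\mathrm{Sym}^2V$, we obtain the indefinite analogue of [Al.1].

**Corollary VI.5.** *For $G=\mathrm O(p,q)$, a basis of the continuous isometry covariant tensor valuations of rank $r$ consists of*
$$Q^m\int_Kx^s\,dx,\qquad Q^m\int x^s\,Q(\nu)_\pm^{1/2}\,d\Theta(K;x,\nu)\qquad(2m+s=r),$$
*together with $Q^{r/2}\chi$ when $r$ is even.*

Remark VI.6: For $G=\mathrm U(a,b)$ the compact form is $\mathrm U(a+b)$. The numbers $v_{c,k}$ for symmetric tensors are computed in [Bo.-Do.-So.], so Theorem V.2 is explicit in this case too. The plane $\mathbb R^{1,1}$ is not covered here: its cone is reducible and Lemma II.1 fails.
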